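\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
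\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title{A Lyapunov functional for the 3D Navier--Stokes equation with transport noise and Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao recently showed that strong, high-frequency transport noise delays blow-up for the 3D Navier--Stokes vorticity equation in a periodic channel with Navier-slip walls. We give a short proof of this theorem, for the non-degenerate and the tangential noise and for every friction parameter. The proof also gives more: with high probability the solution exists for all time, and the initial vorticity need only be square integrable.

We apply It\^o's formula to one quadratic functional, the enstrophy plus a compact correction. No Meyers estimate, tightness argument, boundary layer expansion, limiting equation or resolvent estimate is needed.
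\end{abstract}

\tableofcontents

\section{Introduction}

Let $D:=\T^2\times(0,1)$, with $\T^2=\R^2/\Z^2$ and coordinates $(x,y)$. The outward normal is $n=n_3e_3$, where $n_3=2y-1$ on $\partial D$. This paper concerns the lifespan of solutions of the stochastic Navier--Stokes (NS) equation
\begin{equation}\label{NS}
\begin{cases}
\partial_tw-\nu\Delta w+(u\cdot\nabla)w-(w\cdot\nabla)u=\sqrt{2\kappa}\,\Pi(\dot W\circ\nabla)w,\qquad u=\curl^{-1}w,\\
w_h+\alpha n_3u_h^\perp=0,\qquad \partial_yw_3+\alpha n_3w_3=0\qquad\text{on }\partial D,\\
w|_{t=0}=\win.
\end{cases}
\end{equation}
The positive constants $\nu,\alpha,\kappa$ are the viscosity, the wall friction and the noise intensity, and $w_h=(w_1,w_2)$, $u_h^\perp=(-u_2,u_1)$. The operator $\Pi$ projects $L^2$ orthogonally onto the curl-admissible class
\[
H:=\Big\{w\in L^2(D;\R^3)\ \Big|\ \dive w=0,\ \int_{\T^2}w_3\dd x=0\text{ for a.e. }y\Big\}.
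\]
For $w\in H$, the velocity $u=\curl^{-1}w\in H^1$ is determined by $\curl u=w$, $\dive u=0$, $u_3|_{\partial D}=0$ and $\int_Du_h=0$.

\subsection{The noise structure}

We use the two random fields of \cite{Zha26}. They differ only in the set $\Gamma$ of wave numbers $k=(k_h,m/2)$:
\[
\Gamma:=(\Z^2\times\tfrac12\Z)\setminus\{0\}\quad\text{(non-degenerate)},\qquad
\Gamma:=(\Z^2\times\{0\})\setminus\{0\}\quad\text{(degenerate)}.
\]
Let $a_{k,1},a_{k,2}$ be an orthonormal basis of the plane orthogonal to $k$, with $a_{-k,j}=a_{k,j}$, and with $a_{k,2}=e_3$ if $m=0$. Put $c_k=\sqrt2$ if $m\ne0$ and $c_k=1$ if $m=0$. With $\chi_k:=e^{2\pi ik\cdot(x,y)}$ and $\sS:=\diag(1,1,-1)$, define
\begin{equation}\label{sigma}
\sigma_{k,j}:=c_ke^{2\pi ik_h\cdot x}\big(a_{k,j,h}\cos m\pi y,\ ia_{k,j,3}\sin m\pi y\big)=\frac{c_k}2\big(\chi_ka_{k,j}+\chi_{\sS k}\sS a_{k,j}\big).
\end{equation}
Let $B^{k,j}$ be complex Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions, with $B^{-k,j}=\overline{B^{k,j}}$ and $[B^{k,j},B^{k',j'}]_t=2t\,\delta_{k,-k'}\delta_{j,j'}$. Fix $\gamma\ge0$. For $N\ge1$, set
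\begin{equation}\label{W}
W:=\sum_{k\in\Gamma}\sum_{j=1,2}\theta_k\sigma_{k,j}B^{k,j},\qquad \theta_k:=C_N|k|^{-\gamma}\mathbf 1_{\{N\le|k|\le2N\}},\qquad\sum_{k\in\Gamma}\theta_k^2=1.
\end{equation}
In the degenerate case $\sigma_{k,2}=0$ and $\sigma_{k,1}=\pm|k|^{-1}(k_h^\perp,0)e^{2\pi ik_h\cdot x}$, so $W$ is horizontal and independent of $y$.

We also use the real form of the noise. Choosing one $k$ in each pair $\{k,-k\}$ gives a finite sum $W=\sum_r\xi_r\beta^r$. Here the $\beta^r$ are the independent standard Brownian motions $\operatorname{Re}B^{k,j}$, $\operatorname{Im}B^{k,j}$, and the $\xi_r$ are the fields $2\theta_k\operatorname{Re}\sigma_{k,j}$, $-2\theta_k\operatorname{Im}\sigma_{k,j}$. These fields are smooth, divergence-free and tangent to $\partial D$, and $\sum_r|\xi_r|^2\le8$. Hence the operators $A_r:=\Pi(\xi_r\cdot\nabla)$ satisfy
\begin{equation}\label{skew}
\la A_rw,\varphi\ra=-\la w,A_r\varphi\ra,\qquad\sum_r\|A_rw\|^2\le8\|\nabla w\|^2,\qquad w,\varphi\in H\cap H^1.
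\end{equation}

\subsection{The main result and literature review}

We take the notion of solution from \cite[Definition 1.1]{Zha26}.

\begin{definition}\label{def}
A solution of \eqref{NS} is a pair $(w,\tau)$, consisting of a progressively measurable process and a finite stopping time, with the following properties.
\begin{enumerate}
\item Almost surely, $w\in L^\infty(0,\tau;H)\cap L^2(0,\tau;H^1)$.
\item Almost surely, the trace of $w_h+\alpha n_3u_h^\perp$ on $\partial D$ vanishes for a.e. $t<\tau$.
\item For each $\varphi\in C^\infty\cap H$ with $\varphi_h\in C_c^\infty(D)$, almost surely for all $t\ge0$,
\begin{multline}\label{weak}
\la w(t\wedge\tau),\varphi\ra+\int_0^{t\wedge\tau}\Big(\nu\la\nabla w,\nabla\varphi\ra+\nu\alpha\la w_3,\varphi_3\ra_\partial+\la(u\cdot\nabla)w-(w\cdot\nabla)u,\varphi\ra\Big)\dd s\\
=\la\win,\varphi\ra+\sqrt{2\kappa}\sum_r\int_0^{t\wedge\tau}\la A_rw,\varphi\ra\circ\mathrm d\beta^r.
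\end{multline}
\end{enumerate}
\end{definition}

\begin{theorem}\label{MT}
For every $\alpha>0$ there is $C_\alpha>0$ such that the following holds for both types of noise. Let $\nu,M>0$, $\epsilon\in(0,1)$ and
\[
\kappa\ge C_\alpha(\nu+\nu^{-3}M^4).
\]
There is $N_0=N_0(\alpha,\gamma,\kappa/\nu,\epsilon)$ such that, for every $N\ge N_0$ and every $\mathcal F_0$-measurable $\win$ with $\|\win\|_{L^\infty(\Omega;H)}\le M$, there are a process $w$ and a stopping time $\tau\le\infty$ for which $(w,\tau\wedge T)$ solves \eqref{NS} for all $T>0$, and
\[
\PP\{\tau=\infty\}\ge1-\epsilon.
\]
\end{theorem}

The main theorem of Zhao \cite[Theorem 1.2]{Zha26} assumes in addition that $\win$ is bounded in $H^1$ and has at least two tangential derivatives bounded in $L^2$. Given $T$ and $\epsilon$, it provides an intensity $\kappa$ independent of $T$, and normalized radial coefficients $\theta$ on high modes, such that a solution lives up to time $T$ with probability at least $1-\epsilon$. Theorem~\ref{MT} contains this statement, for the coefficients \eqref{W} used there, and makes $\theta$ independent of $T$ too. We know of no earlier proof other than Zhao's.

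The scaling \eqref{W} goes back to Galeati \cite{Gal20}. Flandoli and Luo \cite{FL21} used it to control the vorticity on $\T^3$; see also \cite{FGL21}, and \cite{Agr26,Ye26} for noise acting on the velocity. These works, like \cite{Zha26}, compare the stochastic solution with the solution of a more dissipative deterministic equation. We make no such comparison, but we keep two devices from \cite{Gal20,FL21}: Bessel's inequality for the noise modes, and freezing the symbol of the Leray projection at the noise frequency. The effective dissipations \eqref{aND} and \eqref{aD} were first computed in \cite{Zha26}, in operator form. The lifting in the proof of Lemma~\ref{lemK} is, up to sign, the boundary correction of that paper, which also uses reflection for its elliptic estimates.

Our functional has several predecessors. The dissipation of negative Sobolev norms by Kraichnan noise is read off from It\^o's formula in \cite{CM23,GGM26}. The closest argument we know is due to Agresti, Butori and Luongo \cite{ABL26}. For a hyperviscous model on $\T^3$, they obtain global existence by a scaling limit, and then fast decay from an energy that weights low and high frequencies differently. Adding a wall friction term to the $H^1$ norm of the velocity is standard for Navier conditions; Goodair \cite{Goo23} does so in the presence of transport noise. Passing to an equivalent norm to reveal dissipation is the principle of hypocoercivity \cite{Vil09}.

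\subsection{The scheme of the proof}

The It\^o--Stratonovich corrector of \eqref{NS} is given by the form $-\kappa\fa_N$, where
\[
\fa_N(w,\varphi):=\sum_r\la A_rw,A_r\varphi\ra.
\]
In the balance of $\|w\|^2$ it is cancelled by the quadratic variation. Consider instead $\|w\|^2+\la Lw,w\ra$, where $L$ is symmetric, nonnegative and gains one derivative. The noise contributes
\begin{equation}\label{drift}
-2\kappa\,\fa_N(w,Lw)+2\kappa\sum_r\la LA_rw,A_rw\ra
\end{equation}
to its drift. Without walls one could take $L=(-\Delta)^{-1}$, which gives enstrophy plus kinetic energy. The proof has three steps.

First, since $L$ is compact, \eqref{drift} equals $-2\kappa\,\fa(w,Lw)+o(1)\|w\|_{H^1}^2$ as $N\to\infty$, uniformly in $w$, for an explicit form $\fa$. Viscosity absorbs the error. We compute $\fa$ by regarding $\fa_N$ as a form in $\nabla w$ and $\nabla\varphi$. These are merely $L^2$ fields and can be reflected across the walls, so no boundary layer arises.

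Second, we choose $L=K+Q$. The operator $K$ represents the friction term $\alpha\|u\|^2_{L^2(\partial D)}$ and turns $w+Kw$ into an admissible test function. The operator $Q$ is chosen so that $\fa(w,Lw)\gtrsim\|\nabla_xu\|^2$.

Third, $\|\nabla_xu\|^2$ is enough to control the nonlinearity for both types of noise. For large $\kappa$ and $N$, the functional is then a supermartingale until it reaches a fixed level, and its martingale part is small. Doob's inequality shows that this level is unlikely ever to be reached.

\subsection{Further comments}

In \cite[Section 1.4]{Zha26}, the commutators between the boundary correction and the noise are identified as the obstacle to an infinite lifespan. Here their counterpart is part of \eqref{drift} and is dominated by the dissipation. No Gronwall factor appears, so the time interval plays no role.

We do not recover the convergence of solutions to the effective equation, which is a separate result of \cite{Zha26}, and we give no explicit value of $N_0$. Apart from textbook analysis and stochastic calculus, the only result we quote is the classical existence theorem for monotone stochastic equations, Theorem~\ref{KR}.

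\subsection*{Organization of the paper}

Sections~\ref{sec2} and~\ref{sec3} carry out the first two steps. Section~\ref{sec4} bounds the drift of the functional, and Section~\ref{sec5} proves Theorem~\ref{MT}. Elementary facts about the channel are proved in Appendix~\ref{app}.

\subsection*{Notation}
\begin{itemize}
\item $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(D)$, and $\la\cdot,\cdot\ra_\partial$ and $\|\cdot\|_\partial$ to $L^2(\partial D)$. The velocities of $w,w'\in H$ are always called $u,u'$.
\item The following spaces carry the $H^1$ norm:
\[
V:=H\cap H^1,\quad V_0:=\{\varphi\in V\mid\varphi_h|_{\partial D}=0\},\quad V_\alpha:=\{w\in V\mid(w_h+\alpha n_3u_h^\perp)|_{\partial D}=0\}.
\]
\item $\LL(X,Y)$ is the space of bounded operators. We write $L\ge0$ if $L$ is symmetric and nonnegative on $H$.
\item $(\nabla w)_{ij}:=\partial_jw_i$, $\dive_hw_h:=\partial_1w_1+\partial_2w_2$ and $\Lambda:=(-\Delta_x)^{1/2}$. Also $P_k:=I-k\otimes k/|k|^2$ and $P_0:=0$.
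\item Constants, including those in $\lesssim$, depend only on $\alpha$ unless stated otherwise. In Section~\ref{sec2} they may depend on $\gamma$.
\end{itemize}

\section{Scaling limit of the noise terms}\label{sec2}

The purpose of this section is to evaluate \eqref{drift} for large $N$. Put $\fb(w,\varphi):=\la\nabla w,(\nabla\varphi)^T\ra$. For $w,\varphi\in V$ define, in the non-degenerate case,
\begin{equation}\label{aND}
\fa(w,\varphi):=\tfrac45\la\nabla w,\nabla\varphi\ra+\tfrac2{15}\fb(w,\varphi)=\tfrac45\la\curl w,\curl\varphi\ra+\tfrac{14}{15}\fb(w,\varphi),
\end{equation}
where the second equality follows from \eqref{ibp}. In the degenerate case, define
\begin{equation}\label{aD}
\fa(w,\varphi):=\tfrac14\la\nabla_xw,\nabla_x\varphi\ra+\tfrac12\la\nabla w_3,\nabla\varphi_3\ra+\tfrac14\la\nabla_xw_3,\nabla_x\varphi_3\ra.
\end{equation}

\begin{prop}\label{propN}
Let $L\in\LL(H,V)$ and $L\ge0$. There are numbers $\delta_N\to0$ such that
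\begin{equation}\label{delta}
|\fa_N(w,Lw)-\fa(w,Lw)|+\sum_r\la LA_rw,A_rw\ra\le\delta_N\|w\|_{H^1}^2,\qquad w\in V.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step I.} For $F\in L^2(D;\R^{3\times3})$, let
\[
\TT_NF:=\sum_r\Pi(F\xi_r)\otimes\xi_r=2\sum_{k,j}\theta_k^2\,\Pi(F\sigma_{k,j})\otimes\overline{\sigma_{k,j}}.
\]
Since $\la F',\TT_NF\ra=\sum_r\la\Pi(F'\xi_r),\Pi(F\xi_r)\ra$, we have $\|\TT_N\|\le8$ and $\fa_N(w,\varphi)=\la\nabla w,\TT_N\nabla\varphi\ra$. We shall find the strong limit of $\TT_N$.

Fix $F$ and extend it to $\tilde D:=\T^2\times\R/2\Z$ by $F(x,-y)=-\sS F(x,y)\sS$. Then $F\sigma_{k,j}$ has odd horizontal components and an even vertical one. By Lemma~\ref{lemA}(i), $\Pi$ acts on it as the Fourier multiplier $\tilde\Pi$ with symbol $l\mapsto P_l$. For unit vectors $a$, Plancherel's theorem and dominated convergence give
\[
\|\tilde\Pi(\chi_kFa)-\chi_kP_kFa\|_{L^2(\tilde D)}^2\lesssim\sum_l|P_{k+l}-P_k|^2|\hat F(l)|^2\longrightarrow0\qquad\text{as }|k|\to\infty.
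\]
So, by \eqref{sigma},
\[
\Pi(F\sigma_{k,j})=\frac{c_k}2\big(\chi_kP_kF+\chi_{\sS k}P_{\sS k}F\sS\big)a_{k,j}+o(1)\quad\text{in }L^2.
\]
Moreover, $\sum_ja_{k,j}\otimes\overline{\sigma_{k,j}}=\frac{c_k}2P_k(\overline{\chi_k}I+\overline{\chi_{\sS k}}\sS)$. Since $\sS P_k=P_{\sS k}\sS$ and $\theta_{\sS k}=\theta_k$, the two terms of the last display contribute equally to the sum over $k$. Therefore, as $N\to\infty$,
\begin{equation}\label{TN}
\TT_NF=\sum_kc_k^2\theta_k^2\,P_kFP_k\big(I+e^{2\pi imy}\sS\big)+o(1)\quad\text{in }L^2.
\end{equation}

\step{II} In the non-degenerate case $\theta_k^2\lesssim N^{-3}$, so each plane $\{m=\text{const}\}$ carries weight $O(N^{-1})$. The oscillating part of \eqref{TN} thus has the form $\sum_me^{2\pi imy}\mathcal M_mF$, where the $\mathcal M_m$ are constant linear maps on matrices with $\sum_m|\mathcal M_m|\lesssim1$ and $\sum_m|\mathcal M_m|^2\lesssim N^{-1}$. The function $\sum_me^{2\pi imy}\mathcal M_m$ is uniformly bounded and tends to $0$ in $L^2(0,1)$, hence in measure. By dominated convergence, the oscillating part tends to $0$ in $L^2$.

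In the remaining part we may replace $c_k^2$ by $2$, and what is left is a Riemann sum. Write $\mathrm d\zeta$ for the uniform probability measure. On $\mathbb S^2$ the moments are $\int\zeta_i\zeta_j\dd\zeta=\frac13\delta_{ij}$ and $\int\zeta_i\zeta_j\zeta_p\zeta_q\dd\zeta=\frac1{15}(\delta_{ij}\delta_{pq}+\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp})$. Hence
\[
\TT_NF\to\TT F:=2\int_{\mathbb S^2}P_\zeta FP_\zeta\dd\zeta=\tfrac45F+\tfrac2{15}\big(F^T+(\operatorname{tr}F)I\big).
\]
It follows that $\la\nabla w,\TT\nabla\varphi\ra=\fa(w,\varphi)$ for $w,\varphi\in V$.

In the degenerate case $m=0$ and $c_k=1$. For $\zeta=(\cos t,\sin t,0)$ and $\zeta^\perp:=(-\sin t,\cos t,0)$, we have $P_\zeta(I+\sS)=2\zeta^\perp\otimes\zeta^\perp$. So \eqref{TN} is again a Riemann sum, and
\[
\TT_NF\to\TT F:=2\int_{\mathbb S^1}P_\zeta F(\zeta^\perp\otimes\zeta^\perp)\dd\zeta.
\]
On a horizontal Fourier mode $l\ne0$, the form $\la\nabla w,\TT\nabla\varphi\ra$ is given by the matrix $8\pi^2\int(l\cdot\zeta^\perp)^2P_\zeta\dd\zeta$. In axes directed along $l,l^\perp,e_3$, this matrix is $4\pi^2|l|^2\diag(\frac34,\frac14,1)$. Thus
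\[
\la\nabla w,\TT\nabla\varphi\ra=\tfrac14\la\nabla_xw_h,\nabla_x\varphi_h\ra+\tfrac12\la\dive_hw_h,\dive_h\varphi_h\ra+\la\nabla_xw_3,\nabla_x\varphi_3\ra.
\]
This equals \eqref{aD}, because $\dive_hw_h=-\partial_yw_3$ and likewise for $\varphi$.

By Rellich's theorem, $\{\nabla Lw\mid w\in V,\ \|w\|_{H^1}\le1\}$ is relatively compact in $L^2$. In both cases $\TT_N\to\TT$ uniformly on this set, which bounds the first term of \eqref{delta}.

\step{III} Let $g\in L^2(D;\R^3)$, and let $g^+$ be its extension from Appendix~\ref{app}. By \eqref{sigma}, $\int_D\sigma_{k,j}\cdot g=\frac{c_k}2\int_{\tilde D}\chi_ka_{k,j}\cdot g^+$. Bessel's inequality therefore gives $\sum_r\la\xi_r,g\ra^2\lesssim\|\theta\|_{\ell^\infty}^2\|g\|^2$.

Take an orthonormal basis $(f_p)$ of $H$ consisting of trigonometric polynomials. Since $L$ is compact on $H$, for each $\eta>0$ there is $p_0$ with
\[
\la Lf,f\ra\le\eta\|f\|^2+\|L\|_{\LL(H,H)}\sum_{p\le p_0}\la f,f_p\ra^2,\qquad f\in H.
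\]
Apply this to $f=A_rw$, for which $\la f,f_p\ra=\la\xi_r,(\nabla w)^Tf_p\ra$. With \eqref{skew}, we get
\[
\sum_r\la LA_rw,A_rw\ra\le\big(8\eta+C_{\eta,L}\|\theta\|_{\ell^\infty}^2\big)\|\nabla w\|^2.
\]
As $\|\theta\|_{\ell^\infty}\to0$ and $\eta$ is arbitrary, the second term of \eqref{delta} is bounded as claimed.
\end{proof}

\section{Construction of the Lyapunov functional}\label{sec3}

We now choose $L$. Nothing in this section depends on $\nu$, $\kappa$ or $N$. Define $K\in\LL(H,H)$ by
\[
\la Kw,w'\ra:=\alpha\la u,u'\ra_\partial,\qquad w,w'\in H.
\]
Then $K\ge0$, and $K$ commutes with horizontal translations.

\begin{prop}\label{propQ}
For each type of noise there is $Q\in\LL(H,V_0)$, with $Q\ge0$ and depending only on $\alpha$, such that $\DD(w):=\fa(w,(K+Q)w)$ satisfies
\begin{equation}\label{D}
\|\nabla_xu\|^2+\|\curl Qw\|^2\lesssim\DD(w),\qquad w\in V_\alpha.
\end{equation}
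\end{prop}

We first describe $K$, and then treat the two noises in turn.

\subsection{The friction operator}

\begin{lemma}\label{lemK}
\begin{enumerate}
\item[(i)] $K\in\LL(H,V)$, and $(Kw)_h=\alpha n_3u_h^\perp$ on $\partial D$. Moreover,
\begin{equation}\label{orth}
\la\curl Kw,\curl\varphi\ra=0\qquad\text{for all }\varphi\in H^1\text{ with }\varphi_h|_{\partial D}=0.
\end{equation}
\item[(ii)] If $Q\in\LL(H,V_0)$ and $Q\ge0$, then $I+K+Q$ is an isomorphism from $V_\alpha$ onto $V_0$. The space $V_\alpha$ is dense in $H$, and
\begin{equation}\label{equiv}
\|w\|_{H^1}\lesssim\|\curl(I+K)w\|,\qquad w\in V_\alpha.
\end{equation}
\item[(iii)] For $w\in V$, the function $q:=(Kw)_3$ satisfies
\begin{gather}
\la\nabla q,\nabla g\ra=\alpha\la w_3,g\ra_\partial\qquad\text{for all }g\in H^1(D),\label{neu}\\
\|\nabla_xq\|^2\le\tfrac23\|\nabla q\|^2,\qquad\|\Lambda^{3/2}q\|\lesssim\|w_3\|_\partial.\label{harm}
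\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f:=\alpha(2y-1)(u_h^\perp,0)$. Then $\|f\|_{H^1}\lesssim\|w\|$, and $f=\alpha\,n\times u$ on $\partial D$. Green's formula \eqref{green} gives $\alpha\la u,u'\ra_\partial=\la w',f\ra-\la u',\curl f\ra$, that is,
\[
Kw=\Pi f-(\curl^{-1})^*\curl f.
\]
All three claims now follow from Lemma~\ref{lemA}(ii) and (iv).

(ii) The operator $J:=I+K+Q\ge I$ is invertible on $H$, and $J-I\in\LL(H,V)$. Hence $Jw\in V$ if and only if $w\in V$, and the two $H^1$ norms are comparable. In that case $(Jw)_h=w_h+\alpha n_3u_h^\perp$ on $\partial D$. So $V_\alpha=J^{-1}V_0$, which is dense in $H$ because $V_0$ is. Taking $Q=0$ and using Lemma~\ref{lemA}(iii) gives \eqref{equiv}.

(iii) Apply \eqref{ibp} to the pair $(Kw,ge_3)$. The curl term vanishes by \eqref{orth}, and $n_3\dive_h(Kw)_h=\alpha\dive_hu_h^\perp=-\alpha w_3$ on $\partial D$. This proves \eqref{neu}.

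Thus $q$ is harmonic with normal derivative $\alpha w_3$. Its horizontal mean vanishes, since $Kw\in H$. Each of its other horizontal Fourier coefficients has the form
\[
q_l(y)=b_1\cosh\rho s+b_2\sinh\rho s,\qquad s=y-\tfrac12,\quad\rho=2\pi|l|\ge2\pi.
\]
Let $\mu:=\int_{-1/2}^{1/2}\sinh^2\rho s\dd s\ge\rho^2/12\ge1$. The corresponding integral of $\cosh^2$ is $\mu+1\le2\mu$. With $|b|^2=|b_1|^2+|b_2|^2$, we get
\[
\rho^2\|q_l\|_{L^2(0,1)}^2\le2\mu\rho^2|b|^2\le2\|\partial_yq_l\|_{L^2(0,1)}^2.
\]
Summing over $l$ gives $\|\nabla_xq\|^2\le2\|\partial_yq\|^2$, which is the first bound in \eqref{harm}. Since $\mu\le e^\rho/\rho$, we also have
\[
\rho^3\|q_l\|_{L^2(0,1)}^2\lesssim\rho^2\sinh^2(\rho/2)|b|^2\le|\partial_yq_l(0)|^2+|\partial_yq_l(1)|^2.
\]
Summing over $l$ gives the second bound.
\end{proof}

For $w\in V_\alpha$ we have $n_3\dive_hw_h=\alpha w_3$ on $\partial D$. Formula \eqref{ibp} therefore yields
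\begin{equation}\label{b}
\fb(w,\varphi)=-\alpha\la w_3,\varphi_3\ra_\partial\quad(\varphi\in V_0),\qquad\fb(w,Kw)=\alpha\|w_3\|_\partial^2-\alpha\la w_3,q\ra_\partial.
\end{equation}

\subsection{The non-degenerate case}

Here the effective dissipation is symmetric and coercive for the inner product $\la(I+K)\cdot,\cdot\ra$. We obtain $Q$ by inverting it, as one does to solve a Lyapunov equation.

\begin{proof}[Proof of Proposition~\ref{propQ} for the form \eqref{aND}]
Let $w\in V_\alpha$, $\varphi:=(I+K)w\in V_0$ and $q:=(Kw)_3$. We use primes for the same objects built from $w'\in V_\alpha$.

\step{I} By \eqref{orth}, $\la\curl w,\curl Kw\ra=-\|\curl Kw\|^2$. By \eqref{b} and \eqref{neu}, $\fb(w,Kw)\ge-\|\nabla q\|^2$. Since $K\in\LL(H,V)$, there is $C_0$ with
\begin{equation}\label{aK}
\fa(w,Kw)\ge-C_0\|w\|^2.
\end{equation}

\step{II} Consider the bounded form $\fc(w,w'):=\fa(w,\varphi')$ on $V_\alpha$. Using \eqref{orth}, \eqref{b}, $\varphi_3'=w_3'+q'$ and \eqref{neu}, we find
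\[
\fc(w,w')=\tfrac45\la\curl\varphi,\curl\varphi'\ra-\tfrac{14}{15}\big(\alpha\la w_3,w_3'\ra_\partial+\la\nabla q,\nabla q'\ra\big).
\]
So $\fc$ is symmetric. To see that it is coercive, put $Y:=\alpha\|w_3\|_\partial^2+\|\nabla q\|^2=\alpha\la w_3,\varphi_3\ra_\partial$. We apply \eqref{neu}, then \eqref{ibp} to the fields $\varphi$ and $qe_3$, whose horizontal traces vanish, and finally \eqref{harm}:
\[
Y=\la\nabla q,\nabla\varphi_3\ra=\la\curl(qe_3),\curl\varphi\ra\le\|\nabla_xq\|\,\|\curl\varphi\|\le\big(\tfrac23Y\big)^{1/2}\|\curl\varphi\|.
\]
Hence $Y\le\frac23\|\curl\varphi\|^2$, whatever the value of $\alpha$. By \eqref{equiv},
\[
\fc(w,w)\ge\big(\tfrac45-\tfrac{14}{15}\cdot\tfrac23\big)\|\curl\varphi\|^2=\tfrac8{45}\|\curl\varphi\|^2\gtrsim\|w\|_{H^1}^2.
\]

\step{III} The Riesz theorem now provides $Z\in\LL(H,V_\alpha)$ with
\[
\fc(z,Zf)=\la z,(I+K)f\ra,\qquad z\in V_\alpha,\ f\in H.
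\]
Let $Q_0:=(I+K)Z\in\LL(H,V_0)$. Then $\la Q_0f',f\ra=\fc(Zf',Zf)$, so $Q_0\ge0$. Also,
\[
\fa(w,Q_0w)=\fc(w,Zw)=\la w,(I+K)w\ra\ge\|w\|^2.
\]
For $Q:=(C_0+1)Q_0$, this and \eqref{aK} give $\DD(w)\ge\|w\|^2$, which implies \eqref{D}.
\end{proof}

\subsection{The degenerate case}

Here $Q$ is an explicit Fourier multiplier.

\begin{proof}[Proof of Proposition~\ref{propQ} for the form \eqref{aD}]
Take $\varphi=Kw$ in \eqref{aD}. The first term is nonnegative, because $K\ge0$ commutes with $\nabla_x$. The second equals $\frac\alpha2\|w_3\|_\partial^2$ by \eqref{neu}. Using \eqref{harm}, Young's inequality and $w_3=\partial_1u_2-\partial_2u_1$, we get
\[
\fa(w,Kw)\ge\tfrac\alpha2\|w_3\|_\partial^2-\tfrac14\|\Lambda^{1/2}w_3\|\,\|\Lambda^{3/2}q\|\ge-C_0\|\Lambda^{1/2}w_3\|^2\ge-C_0\|\Lambda^{3/2}u\|^2.
\]
In the notation of Appendix~\ref{app}, define $Q_0$ by $(Q_0w)^-:=\Lambda Gw^-$. Then $Q_0\in\LL(H,V_0)$, $Q_0\ge0$ and $\curl Q_0w=\Lambda u$. Now take $\varphi=Q_0w$ in \eqref{aD}. The first term equals $\frac14\|\Lambda^{3/2}u\|^2$. The other two are nonnegative, because $\Lambda G$ is a nonnegative scalar multiplier and the even extension of $w_3$ lies in $H^1(\tilde D)$. For $Q:=4(C_0+1)Q_0$ we conclude that
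\[
\DD(w)\ge\|\Lambda^{3/2}u\|^2\ge\|\Lambda u\|^2=\|\nabla_xu\|^2=\|\curl Q_0w\|^2.\qedhere
\]
\end{proof}

\section{Uniform drift estimates}\label{sec4}

From here on the two noises are treated together. With $Q$ from Proposition~\ref{propQ}, set
\[
L:=K+Q,\qquad J:=I+L,\qquad|w|_J^2:=\la Jw,w\ra,
\]
and let $\delta_N$ be given by Proposition~\ref{propN} for this $L$. Note that $\|w\|\le|w|_J\lesssim\|w\|$.

\subsection{Linear estimate}

The linear terms of \eqref{NS} contribute the following quantity to the drift of $|w|_J^2$:
\[
\GG_N(w):=-2\nu\la\curl w,\curl Jw\ra-2\kappa\,\fa_N(w,Jw)+2\kappa\sum_r|A_rw|_J^2.
\]

\begin{prop}\label{propL}
There are $c_1,C_1>0$ such that, if $\kappa\ge C_1\nu$ and $2\kappa\delta_N\le c_1\nu$, then
\[
\GG_N(w)\le-2c_1\nu\|w\|_{H^1}^2-\kappa\DD(w),\qquad w\in V_\alpha.
\]
\end{prop}

\begin{proof}
By \eqref{orth} and \eqref{equiv}, there is $c_1>0$ with
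\[
\la\curl w,\curl(I+K)w\ra=\|\curl(I+K)w\|^2\ge2c_1\|w\|_{H^1}^2.
\]
By \eqref{D}, there is $C_1$ with $2|\la\curl w,\curl Qw\ra|\le c_1\|w\|_{H^1}^2+C_1\DD(w)$. So the viscous term of $\GG_N(w)$ is at most $-3c_1\nu\|w\|_{H^1}^2+C_1\nu\DD(w)$. Since $\fa_N(w,w)=\sum_r\|A_rw\|^2$, the other two terms add up to \eqref{drift}. By \eqref{delta}, their sum is at most $-2\kappa\DD(w)+2\kappa\delta_N\|w\|_{H^1}^2$. Adding the two bounds proves the claim.
\end{proof}

\subsection{Nonlinear estimate}

Write $\NN(w):=(u\cdot\nabla)u$, so that $\curl\NN(w)=(u\cdot\nabla)w-(w\cdot\nabla)u$.

\begin{prop}
There is $C_2>0$ such that, for $w,w'\in V_\alpha$,
\begin{align}
2|\la\NN(w),\curl Jw\ra|&\le c_1\nu\|w\|_{H^1}^2+C_2\nu^{-3}\|w\|^4\DD(w),\label{NL1}\\
\|\NN(w)-\NN(w')\|&\lesssim(\|w\|+\|w'\|)\,\|w-w'\|^{1/2}\|w-w'\|_{H^1}^{1/2}.\label{NL2}
\end{align}
\end{prop}

\begin{proof}
The Agmon and Gagliardo--Nirenberg inequalities, with Lemma~\ref{lemA}(iii), give
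\begin{equation}\label{agmon}
\|u\|_{L^\infty}+\|\nabla u\|_{L^3}\lesssim\|u\|_{H^1}^{1/2}\|u\|_{H^2}^{1/2}\lesssim\|w\|^{1/2}\|w\|_{H^1}^{1/2}.
\end{equation}
Since $u_3|_{\partial D}=0$ and $\partial_yu_3=-\dive_hu_h$, we have $\|u_3\|_{L^6}\lesssim\|\nabla u_3\|\lesssim\|\nabla_xu\|$. Hence
\[
\|\NN(w)\|\le\|u_h\|_{L^\infty}\|\nabla_xu\|+\|u_3\|_{L^6}\|\partial_yu\|_{L^3}\lesssim\|\nabla_xu\|\,\|w\|^{1/2}\|w\|_{H^1}^{1/2}.
\]
By Young's inequality, the left side of \eqref{NL1} is at most $c_1\nu\|w\|_{H^1}^2+C\nu^{-3}\|w\|^2\|\nabla_xu\|^4$. Since $\|\nabla_xu\|^4\lesssim\|w\|^2\DD(w)$ by \eqref{D}, this proves \eqref{NL1}. Estimate \eqref{NL2} follows from \eqref{agmon} for $w-w'$ and from
\[
\|\NN(w)-\NN(w')\|\le\|u-u'\|_{L^\infty}\|\nabla u\|+\|u'\|_{L^6}\|\nabla(u-u')\|_{L^3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{sec5}

We use the following special case of the theorem of Pardoux and Krylov--Rozovskii; see \cite{KR81} or \cite[Theorems 4.2.4 and 4.2.5]{PR07}.

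\begin{theorem}\label{KR}
Let $\mathcal V\subset\mathcal H$ be separable Hilbert spaces, with dense and continuous embedding, and identify $\mathcal H$ with a subspace of $\mathcal V^*$. Let $\mathcal A:\mathcal V\to\mathcal V^*$ be Lipschitz with $\mathcal A(0)=0$, and let $\mathcal B_r\in\LL(\mathcal V,\mathcal H)$ be finitely many operators. Suppose that for some $c,C>0$ and all $w,w'\in\mathcal V$, with $z=w-w'$,
\begin{equation}\label{mono}
2\big(\mathcal A(w)-\mathcal A(w')\big)(z)+\sum_r\|\mathcal B_rz\|_{\mathcal H}^2\le-c\|z\|_{\mathcal V}^2+C\|z\|_{\mathcal H}^2.
\end{equation}
Then, for every $\mathcal F_0$-measurable initial value in $L^2(\Omega;\mathcal H)$, the equation $\mathrm dw=\mathcal A(w)\dd t+\sum_r\mathcal B_rw\dd\beta^r$ in $\mathcal V^*$ has a unique adapted solution that is continuous in $\mathcal H$ on $[0,\infty)$ and lies in $L^2(\Omega\times(0,T);\mathcal V)$ for all $T$. It satisfies
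\[
\mathrm d\|w\|_{\mathcal H}^2=\Big(2\mathcal A(w)(w)+\sum_r\|\mathcal B_rw\|_{\mathcal H}^2\Big)\dd t+2\sum_r(\mathcal B_rw,w)_{\mathcal H}\dd\beta^r.
\]
\end{theorem}

Let $R^2:=2\|J\|_{\LL(H,H)}M^2$, so that $|\win|_J^2\le R^2/2$. Choose $C_\alpha$, and then $N_0$, so that the hypotheses of Theorem~\ref{MT} imply
\begin{equation}\label{choice}
\kappa\ge C_1\nu,\qquad\kappa\ge C_2\nu^{-3}R^4,\qquad16\kappa\delta_N\le\epsilon c_1\nu.
\end{equation}
In particular, Proposition~\ref{propL} applies.

\step{I} We first solve a truncated equation. The set $\mathcal O:=\{w\in V_\alpha\mid|w|_J\le R\}$ is closed and convex in $V_\alpha$. Let $\eta>0$. By \eqref{NL2}, the map $\NN:\mathcal O\to L^2$ is $1$-Lipschitz for an equivalent Hilbert norm on $V_\alpha$ of the form $(\eta^2\|z\|_{H^1}^2+C_{\eta,R}^2\|z\|^2)^{1/2}$. Let $\pi_R:V_\alpha\to\mathcal O$ be the nearest-point projection for this norm. It is also $1$-Lipschitz, so
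\begin{equation}\label{lip}
\|\NN(\pi_Rw)-\NN(\pi_Rw')\|\le\eta\|w-w'\|_{H^1}+C_{\eta,R}\|w-w'\|,\qquad w,w'\in V_\alpha.
\end{equation}
Take $\mathcal V=V_\alpha$, $\mathcal H=(H,|\cdot|_J)$, $\mathcal B_r=\sqrt{2\kappa}A_r$ and
\[
\mathcal A(w)(z):=-\la\nu\curl w+\NN(\pi_Rw),\curl Jz\ra-\kappa\,\fa_N(w,Jz).
\]
The left side of \eqref{mono} equals $\GG_N(z)-2\la\NN(\pi_Rw)-\NN(\pi_Rw'),\curl Jz\ra$. By Proposition~\ref{propL} and \eqref{lip}, condition \eqref{mono} holds once $\eta$ is small. Let $w$ be the solution with $w(0)=\win$ given by Theorem~\ref{KR}. Since $JV_\alpha=V_0$, for every $\varphi\in V_0$ we have
\begin{equation}\label{ito}
\mathrm d\la w,\varphi\ra+\la\nu\curl w+\NN(\pi_Rw),\curl\varphi\ra\dd t=-\kappa\,\fa_N(w,\varphi)\dd t+\sqrt{2\kappa}\sum_r\la A_rw,\varphi\ra\dd\beta^r.
\end{equation}
Define $\tau:=\inf\{t\ge0\mid|w(t)|_J\ge R\}$. Then $\pi_Rw=w$ for a.e. $t<\tau$.

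\step{II} We check that $(w,\tau\wedge T)$ solves \eqref{NS}. The first two conditions of Definition~\ref{def} hold by construction. Let $\varphi$ be a test function as in the third. By \eqref{ibp}, \eqref{b} and \eqref{green},
\[
\la\curl w,\curl\varphi\ra=\la\nabla w,\nabla\varphi\ra+\alpha\la w_3,\varphi_3\ra_\partial,\qquad\la\NN(w),\curl\varphi\ra=\la(u\cdot\nabla)w-(w\cdot\nabla)u,\varphi\ra.
\]
The horizontal trace of $(\xi_r\cdot\nabla)\varphi$ vanishes, so $A_r\varphi\in V_0$ by Lemma~\ref{lemA}(ii). Testing \eqref{ito} with $A_r\varphi$ shows that $\la A_rw,\varphi\ra=-\la w,A_r\varphi\ra$ is a continuous semimartingale whose covariation with $\beta^r$ is $-\sqrt{2\kappa}\int_0^t\la A_rw,A_r\varphi\ra\dd s$. The right side of \eqref{ito} is therefore $\sqrt{2\kappa}\sum_r\la A_rw,\varphi\ra\circ\mathrm d\beta^r$, and \eqref{weak} follows.

\step{III} It remains to bound $\PP\{\tau<\infty\}$. For $t<\tau$, Proposition~\ref{propL}, \eqref{NL1} and \eqref{choice} show that the drift of $|w|_J^2$ satisfies
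\[
\GG_N(w)-2\la\NN(w),\curl Jw\ra\le-c_1\nu\|w\|_{H^1}^2-(\kappa-C_2\nu^{-3}R^4)\DD(w)\le-c_1\nu\|w\|_{H^1}^2.
\]
Since $\la A_rw,w\ra=0$ by \eqref{skew}, It\^o's formula gives
\begin{equation}\label{super}
|w(t\wedge\tau)|_J^2+c_1\nu\int_0^{t\wedge\tau}\|w\|_{H^1}^2\dd s\le\frac{R^2}2+X_t,\qquad X_t:=2\sqrt{2\kappa}\sum_r\int_0^{t\wedge\tau}\la A_rw,Lw\ra\dd\beta^r.
\end{equation}
As $L\ge0$, we have $\la A_rw,Lw\ra^2\le\la Lw,w\ra\la LA_rw,A_rw\ra$. So \eqref{delta} yields
\[
[X]_t\le8\kappa R^2\delta_N\int_0^{t\wedge\tau}\|w\|_{H^1}^2\dd s.
\]
In particular, $X$ is a martingale. Taking expectations in \eqref{super}, we obtain
\[
\E\int_0^\tau\|w\|_{H^1}^2\dd s\le\frac{R^2}{2c_1\nu},\qquad\text{and hence}\qquad\E[X]_\infty\le\frac{4\kappa\delta_NR^4}{c_1\nu}.
\]
On $\{\tau<\infty\}$ we have $|w(\tau)|_J=R$, so \eqref{super} forces $X_\tau\ge R^2/2$. By Doob's inequality and \eqref{choice},
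\[
\PP\{\tau<\infty\}\le\frac4{R^4}\,\E[X]_\infty\le\frac{16\kappa\delta_N}{c_1\nu}\le\epsilon.
\]
This proves Theorem~\ref{MT}.\qed

\appendix
\section{Reflection and integration by parts in the periodic channel}\label{app}

A vector field $f$ on $D$ has two extensions to the torus $\tilde D=\T^2\times\R/2\Z$, defined by
\[
f^\pm(x,-y):=\pm\sS f(x,y),\qquad0<y<1.
\]
The curl exchanges the two symmetry classes. For $f\in H^1(D)$, we have $f^-\in H^1(\tilde D)$ exactly when $f_h|_{\partial D}=0$, and $f^+\in H^1(\tilde D)$ exactly when $f_3|_{\partial D}=0$. The characters of $\tilde D$ are the $\chi_k$ with $k\in\Z^2\times\frac12\Z$. Let $\tilde\Pi$ and $G$ be the Fourier multipliers with symbols $P_k$ and $(2\pi|k|)^{-2}$, both set to zero at $k=0$. They preserve each symmetry class, and $\curl\curl G=\tilde\Pi$.

\begin{lemma}\label{lemA}
\begin{enumerate}
\item[(i)] $(\Pi f)^-=\tilde\Pi f^-$ for $f\in L^2$. The trigonometric polynomials in $V_0$ are dense in $H$.
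\item[(ii)] $\Pi\in\LL(H^1,V)$. For $f\in H^1$, the fields $\Pi f$ and $f$ have the same curl and the same horizontal trace.
\item[(iii)] For $w\in H$, $u^+=\curl Gw^-$ and $\|u\|_{H^1}\lesssim\|w\|$. Moreover, $\|u\|_{H^2}\lesssim\|w\|_{H^1}$ for $w\in V$, and $\|\varphi\|_{H^1}\lesssim\|\curl\varphi\|$ for $\varphi\in V_0$.
\item[(iv)] The adjoint of $\curl^{-1}:H\to L^2$ belongs to $\LL(L^2,V_0)$. If $g\in L^2$, $\varphi\in H^1$ and $\varphi_h|_{\partial D}=0$, then $\la\curl(\curl^{-1})^*g,\curl\varphi\ra=\la g,\curl\varphi\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integral $\int_{\tilde D}f^-\cdot\nabla p$ depends only on the part of $p$ that is odd in $y$, and the odd functions in $H^1(\tilde D)$ restrict exactly to $H_0^1(D)$. So $\dive f=0$ in $D$ if and only if $\dive f^-=0$ in $\tilde D$. In that case $\int_{\T^2}f_3\dd x$ is independent of $y$. Hence $f\in H$ if and only if $f^-$ is divergence-free with mean zero, which identifies $\Pi$. Density follows by truncating the Fourier series of $f^-$ to balls.

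(ii) By (i), $f-\Pi f=\nabla p+ce_3$, where $c=\int_Df_3$ and $p=-G\dive f^-$ is odd. Since $f_3$ is extended evenly, $\dive f^-$ is the odd extension of $\dive f\in L^2$. Thus $\|p\|_{H^2}\lesssim\|f\|_{H^1}$, and $\nabla_xp=0$ on $\partial D$.

(iii) The conditions defining $u$ say that $u^+\in H^1(\tilde D)$ is divergence-free, has mean zero and has curl $w^-$. This gives the formula and the $H^1$ bound. The $H^2$ bound follows by applying the $H^1$ bound to $\partial_1w,\partial_2w\in H$ and using $\partial_yu=(\nabla_xu_3-w_h^\perp,-\dive_hu_h)$. The last bound is Plancherel's theorem for the divergence-free, mean-zero field $\varphi^-\in H^1(\tilde D)$.

(iv) By (iii), $((\curl^{-1})^*g)^-=\curl Gg^+\in H^1(\tilde D)$. The curl of this field is $\tilde\Pi g^+$, and $\tilde\Pi$ fixes $\curl\varphi^-$.
\end{proof}

\begin{lemma}
For vector fields $\psi,\varphi\in H^1$,
\begin{equation}\label{green}
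\la\curl\psi,\varphi\ra=\la\psi,\curl\varphi\ra+\la n\times\psi,\varphi\ra_\partial.
\end{equation}
If moreover $\dive\psi=0$, then
\begin{equation}\label{ibp}
\fb(\psi,\varphi)=\la\nabla\psi,\nabla\varphi\ra-\la\curl\psi,\curl\varphi\ra=-\int_{\partial D}n_3\big(\varphi_3\dive_h\psi_h+\psi_3\dive_h\varphi_h\big),
\end{equation}
where the integral is the pairing of $H^{1/2}(\partial D)$ with $H^{-1/2}(\partial D)$.
\end{lemma}

\begin{proof}
Formula \eqref{green} is the divergence theorem for $\psi\times\varphi$. The first equality in \eqref{ibp} holds pointwise. For arbitrary smooth fields,
\[
\sum_{i,j}\partial_j\psi_i\,\partial_i\varphi_j-\dive\psi\,\dive\varphi=\dive\big((\psi\cdot\nabla)\varphi-\psi\dive\varphi\big).
\]
The field in parentheses has third component $\psi_h\cdot\nabla_x\varphi_3-\psi_3\dive_h\varphi_h$. Integrating over $D$, and then by parts in $x$ on $\partial D$, shows that $\fb(\psi,\varphi)-\la\dive\psi,\dive\varphi\ra$ equals the boundary term in \eqref{ibp}. Both sides are continuous on $H^1\times H^1$, so the identity extends by density.
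\end{proof}

\end{document}
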